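\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
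\newcommand{\CW}{{\mathcal W}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CZ}{{\mathcal Z}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Correspondence theorems for bounded families of tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count algebraic curves of any genus, in a torus of any dimension, that satisfy toric constraints. The tropical curves satisfying the corresponding affine constraints form a polyhedral space. We prove that the algebraic curves tropicalizing into a bounded connected component of this space are finite in number, that there is at least one, and that their number, counted with multiplicities, is an explicit sum of determinants. The tropical curves may be superabundant and may have contracted edges and vertices of any valency. The constraints need not be general, and the characteristic is arbitrary. Tyomkin's correspondence theorem is the case of a single trivalent curve whose determinant is prime to the residue characteristic. We also treat elliptic curves with fixed $j$-invariant, and show that no formula independent of the characteristic can cover all unbounded components.
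\end{abstract}
\maketitle

\section{Introduction.}

A correspondence theorem expresses a number of algebraic curves as a weighted number of tropical curves. Its main step is to find how many algebraic curves have a given tropicalization. This is well understood if the tropical curve deforms in the expected dimension and the residue characteristic is zero or large. Much less is known about superabundant tropical curves, and about small characteristic.

In 2005, Mikhalkin \cite{Mi} proved a correspondence theorem for curves of any genus on toric surfaces. In 2006, Nishinou and Siebert \cite{NS} proved one for rational curves in any dimension. Nishinou \cite{Ni} and Tyomkin \cite{Ty12} then treated regular tropical curves of any genus in any dimension. Tyomkin's theorem \cite[Theorem 6.2]{Ty12} concerns a tropical curve $\Gamma$ satisfying an affine constraint $A$ of the right codimension. It assumes that $\Gamma$ is trivalent, that $(\Gamma,A)$ is regular over the residue field, that no bounded edge is contracted, and that the multiplicities of the edges are prime to the residue characteristic. The number of algebraic lifts of $\Gamma$ is then a certain lattice index.

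In characteristic zero, Mandel and Ruddat \cite{MR} extended the count of non-superabundant curves to more general conditions. In genus zero, Tyomkin \cite[Remark 3]{Ty17} showed that any residue characteristic is allowed if algebraic curves are counted with multiplicities. Superabundant curves are understood mainly in genus one. Their realizability was studied in \cite{Sp,Ni,RSW}, curves with fixed $j$-invariant on surfaces were counted in \cite{LR}, and in 2026 Cela and Koyama \cite{CK} proved a complete genus one correspondence over $\mathbb C$. In arbitrary genus one has the decomposition formula of Abramovich, Chen, Gross and Siebert \cite{ACGS}. It concerns virtual counts, and its terms are again virtual invariants. We know of no earlier formula for the actual number of curves over superabundant families in arbitrary genus and dimension.

The goal of this paper is to replace the four assumptions of Tyomkin's theorem by one much weaker condition. Let $\CT$ be the space of all tropical curves of given genus and degree that satisfy $A$, and let $P$ be a connected component of $\CT$. Theorem~\ref{thm:main} says that \emph{if $P$ is bounded, then only finitely many constrained algebraic curves tropicalize into $P$, and}
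\begin{equation}\label{eq:intro}
\#\{\text{algebraic curves over }P\}=\sum_{\Gamma\in P}\frac{\mult(\Gamma)}{|\Aut\Gamma|}>0 .
\end{equation}
Algebraic curves are counted with their scheme-theoretic multiplicities, and $\mult(\Gamma)$ is a sum of determinants over trivalent resolutions of $\Gamma$. The formula holds for every toric constraint with tropicalization $A$, in every characteristic, equal or mixed. In particular, every isolated point of $\CT$ is realizable. Under Tyomkin's assumptions $P$ is a single point. In general $P$ can be a family of superabundant curves; Example~\ref{ex:bounded} gives such a family in genus two. Theorem~\ref{thm:single} describes the lifts of a single non-superabundant curve and gives conditions for them to be distinct. Theorem~\ref{thm:j} extends \cite[Theorem 6.3]{Ty12}, on curves with fixed $j$-invariant, in the same way.

We argue as follows. The constrained curves are the zeros of an Abel--Jacobi section with values in a generalized Jacobian. We take the normalized closure of this section in the Jacobian of multidegree zero over the moduli space of stable curves. Its special fiber splits according to the components of $\CT$. Over a bounded component the reduction of the Jacobian is a torus. Hence each irreducible component of the special fiber contributes the degree of a map to a torus, and this degree can be computed tropically. A trivialization of a power of a cotangent line shows that the intersection number counts actual curves. Positivity comes from a maximum principle on $P$.

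Several ideas are borrowed. Counting over a connected component is modeled on the theorem of Osserman and Rabinoff \cite{OR} on intersections in a torus. The closure of the Abel--Jacobi section is a variant of the constructions of Holmes \cite{Ho} and Marcus--Wise \cite{MW}, which are related to curves in toric varieties in \cite{RU}. Summation over the components of a special fiber is the principle behind \cite{ACGS}. Our degree formula is an instance of that of Sturmfels and Tevelev \cite{ST}; compare \cite{GKM,Gr}. The use of a leading coefficient to trivialize a cotangent line is familiar from \cite{Lo}.

One would like \eqref{eq:intro} to hold for all components, or for each tropical curve separately. Both statements are false. Example~\ref{ex:unbounded} shows more: no numbers attached to the components of $\CT$ count the algebraic curves in all characteristics, even for general constraints. For an unbounded component without vertices of positive genus we prove that the sum in \eqref{eq:intro} is an upper bound for the number of isolated curves. We do not compute the contributions of unbounded components in characteristic zero, so our results do not contain those of \cite{CK}.

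\subsection{Conventions and notation}
\begin{description}
\item[Base field] $R$ is a complete discrete valuation ring with uniformizer $t$, fraction field $\FF$, and algebraically closed residue field $\kk$ of characteristic $p\ge0$. The valuation $\nu$ on the algebraic closure $\overline\FF$ satisfies $\nu(t)=1$. We freely replace $\FF$ by a finite extension, rescaling $\nu$ and all tropical data accordingly.
\item[Lattices] $N$ is a lattice of rank $r$ with dual $M$, and $T=\Spec\ZZ[M]$. Characters are written $x^m$. A saturated sublattice $L\subseteq N$ defines a subtorus $T_L$.
\item[Graphs] Graphs are finite and connected. \emph{Edges} are bounded, unbounded edges are called \emph{legs}, and legs count as half-edges. The vertex of a half-edge $\eta$ is $v(\eta)$. Each edge $e$ is oriented arbitrarily, from its half $e'$ to its half $e''$.
\item[Curves] $\oM$ is the stack $\oM_{g,n}$ over $R$. The cotangent line at a marked point $\eta$ is $\LL_\eta$.
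\end{description}

\subsection{Plan of the paper.}
Section~\ref{sec:trop} defines $\CT$ and the multiplicities. Section~\ref{sec:red} interprets the multiplicities as degrees and proves the maximum principle. The integral models are built in Section~\ref{sec:models}, and the intersection number is computed in Section~\ref{sec:int}. Section~\ref{sec:corr} contains the theorems and the examples. The known results that we use are stated in the appendix as (A1)--(A6).

\section{Tropical solutions and their multiplicities.}\label{sec:trop}

\subsection{The enumerative problem.}
Fix $g\ge0$ and $k\ge1$, and vectors $u_1,\dots,u_n\in N$, not all zero, with $\sum u_j=0$ and $u_1=\dots=u_k=0$. A \emph{toric constraint} $O$ is a collection of cosets $O_i\subseteq T_\FF$ of subtori $T_{L_i}$, $1\le i\le k$. The valuations of the points of $O_i$ span an affine subspace $A_i\subseteq N_\RR$ parallel to $L_i$. We assume that the expected dimension of the problem is zero:
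\begin{equation}\label{eq:dim}
\sum_{i=1}^k\codim A_i=(r-3)(1-g)+n .
\end{equation}
Equivalently,
\[
D:=r(g+k-1)=3g-3+n+\sum\rank L_i .
\]

\begin{definition}
A \emph{solution} is a smooth complete pointed curve $(C,q_1,\dots,q_n)$ of genus $g$ over $\overline\FF$ with a rational map $f\colon C\dashrightarrow T$, such that $\operatorname{div}f^*x^m=\sum_j\langle u_j,m\rangle q_j$ for all $m\in M$, and $f(q_i)\in O_i$ for $i\le k$.
\end{definition}

Families of solutions form a Deligne--Mumford stack $\CS$; see Subsection~\ref{ssec:AJ}. The \emph{multiplicity} of an isolated solution is the length of the strictly henselian local ring of $\CS_{\overline\FF}$ at it, divided by the order of its automorphism group. Solutions are always counted with these multiplicities.

\subsection{The space of tropical solutions.}
\begin{definition}
A \emph{tropical solution} $\Gamma$ consists of:
\begin{enumerate}
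\item a graph $G$ with legs $1,\dots,n$ and vertex genera $g(v)\ge0$, such that $b_1(G)+\sum g(v)=g$ and $2g(v)-2+\val(v)>0$ for all $v$;
\item edge lengths $\ell_e>0$ and a map $h\colon V(G)\to N_\RR$.
\end{enumerate}
We require that $u_e:=(h(v(e''))-h(v(e')))/\ell_e$ lie in $N$. The half-edges $e'$, $e''$ have \emph{slopes} $u_e$, $-u_e$, and the leg $j$ has slope $u_j$. The slopes at each vertex must add up to zero, and $a_i:=h(v(i))$ must lie in $A_i$ for $i\le k$. We call $\Gamma$ \emph{weightless} if all $g(v)$ vanish, and \emph{integral} if all $\ell_e\in\ZZ$ and all $h(v)\in N$.
\end{definition}

A solution has a canonical tropicalization \cite[Section 2]{Ty12}. Its graph is the dual graph of the stable reduction, a node $zw=\lambda$ has length $\nu(\lambda)$, and $\langle h(v),m\rangle$ is the valuation of $f^*x^m$ along the component $C_v$. A \emph{lift} of a tropical solution, or of a set of them, is a solution with such a tropicalization.

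The map $h$ is determined by the metric graph and by $a_1$, since the difference of two such maps is harmonic. So the set $\CT$ of isomorphism classes of tropical solutions is a subspace of $M_{g,n}^{\trop}\times\prod A_i$, where $M_{g,n}^{\trop}$ is the moduli space of tropical curves \cite{ACP}. A connected component of $\CT$ is \emph{bounded} if it is compact, and \emph{weightless} if all its points are.

\begin{Claim}\label{cl:T}
The space $\CT$ is closed, and is the union of the images of finitely many rational polyhedra. Every bounded component is weightless.
\end{Claim}
\begin{proof}
For $m\in M$ the flow $\langle u_e,m\rangle$ has no directed cycles, because $\langle h,m\rangle$ increases along it. So it is a sum of flows along paths from leg to leg, and $|\langle u_e,m\rangle|\le\sum_j|\langle u_j,m\rangle|$. Thus there are finitely many \emph{types}, i.e., graphs with slopes. The solutions of one type, together with their limits in which some lengths vanish, form a closed rational polyhedron, and these limits are again solutions. Finally, one may lower a positive $g(v)$ by one and attach to $v$ a loop of slope zero and arbitrary length. So a component that is not weightless is unbounded.
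\end{proof}

\subsection{Multiplicities.}
Let $\Gamma$ be a weightless tropical solution with graph $G$. A \emph{resolution} $G'$ of $G$ is a choice, for each vertex $v$, of a tree with vertices of valency at least three whose legs are the half-edges at $v$. We regard $G'$ as a graph, with the \emph{old} edges of $G$ and the \emph{new} edges of the trees. The balancing condition determines the slopes of the new edges.

Let $\widehat G$ be obtained from $G$ by deleting the legs, and adding a vertex $*$ and an edge $e_i$ from $*$ to $v(i)$ for each $i\le k$. Set
\[
H_\Gamma:=H^1(\widehat G,N)=H^1(\widehat{G'},N).
\]
This is a lattice of rank $D$. Define
\[
\phi_{G'}\colon\ZZ^{E(G')}\oplus\bigoplus_{i=1}^kL_i\longrightarrow H_\Gamma
\]
by sending $(\dot\ell,\dot a)$ to the class of the cochain
\begin{equation}\label{eq:tropcochain}
e\mapsto\dot\ell_eu_e,\qquad e_i\mapsto\dot a_i .
\end{equation}
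The source has rank at most $D$, with equality exactly when $G'$ is trivalent. Let $\sigma_{G'}$ be the cone of real vectors $(\dot\ell,\dot a)$ with $\dot\ell_e>0$ for all new edges $e$.

Suppose that $(\dot\ell,\dot a)\in\sigma_{G'}$ lies in the kernel of $\phi_{G'}$. Then \eqref{eq:tropcochain} is the coboundary of a unique $\dot h$ with $\dot h(*)=0$. For small $\epsilon>0$,
\begin{equation}\label{eq:ray}
\Gamma(\epsilon):=(G',\ \ell+\epsilon\dot\ell,\ h+\epsilon\dot h)
\end{equation}
is a tropical solution, where $\ell_e=0$ for new edges. All tropical solutions near $\Gamma$ arise in this way.

\begin{definition}\label{def:mult}
Choose $\zeta\in H_\Gamma\otimes\RR$ whose coordinates are linearly independent over $\QQ$. Set
\[
\mult(\Gamma):=\sum_{G'}|\det\phi_{G'}| ,
\]
where $G'$ runs over the trivalent resolutions with $\zeta\in\phi_{G'}(\sigma_{G'})$. For a weightless component $P$ of $\CT$ set
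\[
\mult(P):=\sum_{\Gamma\in P}\frac{\mult(\Gamma)}{|\Aut\Gamma|}.
\]
Here automorphisms are permutations of half-edges that preserve the metric graph and fix the legs.
\end{definition}

Proposition~\ref{prop:degree} will show that $\mult(\Gamma)$ does not depend on $\zeta$.

\begin{Claim}\label{cl:mult}
(1) Only finitely many $\Gamma$ have $\mult(\Gamma)\ne0$, and they are rational.

(2) If $\Gamma$ is trivalent, then $\mult(\Gamma)=|\det\phi_G|$. If this number is not zero, then $\Gamma$ is an isolated point of $\CT$ and $\Aut\Gamma=1$.
\end{Claim}
\begin{proof}
If $\mult(\Gamma)\neq0$, then $\phi_G$ is injective, so $\Gamma$ is the only solution of its type. This gives (1). A trivalent graph is its own only resolution, which gives (2) except for the last assertion. A non-trivial automorphism fixes the legs, so it fixes some vertex $v$ and exchanges two half-edges at $v$. The slopes at $v$ are then $u,u,-2u$. If $u=0$, we can vary the length of one of the exchanged edges. If $u\ne0$, we can slide $v$ in the direction $u$. In both cases $\phi_G$ has a kernel.
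\end{proof}

\section{Tropical reductions.}\label{sec:red}

In this section all varieties are over $\kk$, and $\Gamma$ is a weightless tropical solution with graph $G$.

\subsection{The gluing map.}
Let $\CM_G=\prod_v\CM_{0,\val(v)}$ and $\oM_G=\prod_v\oM_{0,\val(v)}$, with marked points $q_\eta$ indexed by half-edges. Let $Y_\Gamma$ be the variety parameterizing
\begin{itemize}
\item a point $(C_v)_v$ of $\CM_G$,
\item a non-zero vector $\tau_e\in(\LL_{e'}\otimes\LL_{e''})^\vee$ for each edge $e$,
\item a point $\bar y_i\in T_{L_i}$ for each $i\le k$.
\end{itemize}
It is smooth and irreducible of dimension $D$.

For each $v$ choose $f_v\colon C_v\dashrightarrow T$ with divisor $\sum_{v(\eta)=v}u_\eta q_\eta$, where $u_\eta$ is the slope of $\eta$. It is unique up to translation. Let $c_\eta$ be its leading coefficient at $q_\eta$. Thus $x^m(c_\eta)$ is a non-zero element of $\LL_\eta^{\otimes\langle u_\eta,m\rangle}$. Consider the $T$-valued cochain on $\widehat G$
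\begin{equation}\label{eq:cochain}
e\mapsto c_{e'}\,\tau_e^{u_e}\,c_{e''}^{-1},\qquad e_i\mapsto\bar y_i\,c_i^{-1}.
\end{equation}
Changing the maps $f_v$ changes it by an arbitrary coboundary. So its class defines a morphism to a torus of dimension $D$,
\[
\Phi_\Gamma\colon Y_\Gamma\longrightarrow\TT_\Gamma:=H^1(\widehat G,T).
\]

Let $K\supseteq\kk$ be a field with a real valuation $\omega$ that is trivial on $\kk$. A point of $Y_\Gamma(K)$ has \emph{tropical data} $(G',\dot\ell,\dot a)$ with $(\dot\ell,\dot a)\in\sigma_{G'}$, defined as follows. The stable reductions of the curves $C_v$ give the resolution $G'$ and the lengths of the new edges. For an old edge, $\dot\ell_e=\omega(\tau_e)$ is computed in a local frame of $(\LL_{e'}\otimes\LL_{e''})^\vee$ on $\oM_G$. Finally, $\dot a_i=\omega(\bar y_i)$. For a vertex $w$ of $G'$ over $v$, let $\dot h(w)$ be the valuation of $f_v$ along the corresponding component, and set $\dot h(*)=0$.

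\begin{lemma}\label{lem:tropPhi}
The valuation of the cochain \eqref{eq:cochain}, extended by zero to the new edges, is the cochain \eqref{eq:tropcochain} minus the coboundary of $\dot h$. In particular, $\omega(\Phi_\Gamma)=\phi_{G'}(\dot\ell,\dot a)$.
\end{lemma}
\begin{proof}
Let $z$ be a local equation of $q_\eta$ on the stable model of $C_v$. Near the reduction of $q_\eta$, the map $f_v$ equals $c_\eta z^{u_\eta}$ times a unit. Hence $\omega(c_\eta)=\dot h(v(\eta))$, where $v(\eta)$ is taken in $G'$. This proves the assertion on the old edges and on the edges $e_i$. The tropicalization of $f_v$ is balanced, so its slope on a new edge $e$ is $u_e$. This is the assertion on the new edges.
\end{proof}

\begin{proposition}\label{prop:degree}
$\deg\Phi_\Gamma=\mult(\Gamma)$. Here the degree includes the inseparable degree, and is zero if $\Phi_\Gamma$ is not dominant.
\end{proposition}
\begin{proof}
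Let $\Omega$ be the set of real valuations $\omega$ of $\kk(Y_\Gamma)$, trivial on $\kk$, with $\omega(\Phi_\Gamma)=\zeta$. By Lemma~\ref{lem:tropPhi}, $\omega\in\Omega$ if and only if its tropical data satisfy $\phi_{G'}(\dot\ell,\dot a)=\zeta$. The coordinates of $(\dot\ell,\dot a)$ then span a $\QQ$-vector space of dimension at least $D$. So $G'$ is trivalent, $\det\phi_{G'}\ne0$, and these coordinates are linearly independent over $\QQ$ and are determined by $G'$.

Conversely, take such data. The resolution $G'$ is a point of $\oM_G$ at which the equations of the boundary divisors form a regular system of parameters. The data prescribe independent values for these parameters, for the $\tau_e$, and for the coordinates of the $\bar y_i$. Exactly one valuation centered at this point takes these values, namely the monomial one. Its residue field is $\kk$, and its value group is generated by the coordinates of $(\dot\ell,\dot a)$. This group contains the group generated by the coordinates of $\zeta$ with index $|\det\phi_{G'}|$.

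Thus $\Omega$ is in bijection with the resolutions in Definition~\ref{def:mult}. A valuation in $\Omega$ takes distinct values on distinct characters of $\TT_\Gamma$. So $\Omega$ is empty if $\Phi_\Gamma$ is not dominant. Otherwise $\Omega$ is the set of extensions of the monomial valuation $\zeta$ of $\kk(\TT_\Gamma)$, and (A5) gives the formula.
\end{proof}

\subsection{A maximum principle.}
\begin{proposition}\label{prop:positive}
Every bounded component $P$ of $\CT$ contains a curve $\Gamma$ for which $\Phi_\Gamma$ has finite fibers. In particular, $\mult(P)>0$.
\end{proposition}
\begin{proof}
Choose a leg $j$ and $m\in M$ with $\langle u_j,m\rangle>0$, and write $v_0=v(j)$. For a curve in $P$, list the distances from $v_0$ to all vertices, repeating the vertex $v$ exactly $\val(v)-2$ times. Let $d_1\le\dots\le d_{2g-2+n}$ be this list. The functions $d_i$ are continuous on $P$, because $\val(v)-2$ is additive when a tree is contracted. Fix a Euclidean norm on $N_\RR$, and set
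\[
F_0=\langle h(v_0),m\rangle,\qquad F_1=\sum_e\ell_e^2+\sum_i\|a_i\|^2 .
\]
Since $P$ is compact, some $\Gamma\in P$ maximizes $(F_0,-d_1,\dots,-d_{2g-2+n},F_1)$ in the lexicographic order.

Suppose that a fiber of $\Phi_\Gamma$ contains a curve. Then there is a smooth complete curve $B$ and a non-constant point of $Y_\Gamma(\kk(B))$ with constant image. Choose the maps $f_v$ over $\kk(B)$ so that the cochain \eqref{eq:cochain} itself is constant. Each closed point $b\in B$ defines a valuation, hence data $(G_b,\dot\ell^b,\dot a^b)$ and $\dot h^b$. These are trivial for almost all $b$. By Lemma~\ref{lem:tropPhi} and \eqref{eq:ray}, they define curves $\Gamma_b(\epsilon)\in P$ for small $\epsilon>0$. Let $\psi_\eta$ be the degree of $\LL_\eta$ on $B$. The orders of a rational section add up to the degree, so
\begin{equation}\label{eq:sums}
\sum_b\dot h^b(v(j))=\psi_ju_j,\qquad
\sum_b\dot\ell_e^b=-\psi_{e'}-\psi_{e''},\qquad
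\sum_b\dot a_i^b=0
\end{equation}
for all edges $e$ of $G$ and all $i\le k$.

Call a vertex $v$ of $G$ \emph{fixed} if the map $B\to\oM_{0,\val(v)}$ is constant. If $v$ is fixed, then no $G_b$ has new edges over $v$, and $\psi_\eta=0$ for all $\eta$ at $v$. If $v$ is not fixed, then $\psi_\eta>0$ for all $\eta$ at $v$, by (A3).

The maximality of $F_0$ gives $\langle\dot h^b(v(j)),m\rangle\le0$ for all $b$. By the first formula in \eqref{eq:sums}, $v_0$ is fixed, and $F_0(\Gamma_b(\epsilon))=F_0(\Gamma)$ for all $b$.

We claim that each vertex $v$ is fixed, and has the same distance from $v_0$ in every $\Gamma_b(\epsilon)$ as in $\Gamma$. We use induction on this distance $\delta>0$. Let $e$ be the last edge of a shortest path from $v_0$ to $v$, and suppose that $\dot\ell^b_e<0$ for some $b$. When we pass from $\Gamma$ to $\Gamma_b(\epsilon)$, the entries $d_i<\delta$ do not change, by induction. The next entry drops below $\delta$, because $e$ becomes shorter. This contradicts the choice of $\Gamma$. So $\dot\ell^b_e\ge0$ for all $b$. The second formula in \eqref{eq:sums} now shows that $v$ is fixed and that all $\dot\ell^b_e$ vanish. This holds for each such edge $e$, and the claim follows.

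Thus $G_b=G$ for all $b$, and no $d_i$ changes. By \eqref{eq:sums} and the maximality of $F_1$,
\[
0\ \ge\ \sum_b\bigl(F_1(\Gamma_b(\epsilon))-F_1(\Gamma)\bigr)
=\epsilon^2\sum_b\Bigl(\sum_e(\dot\ell^b_e)^2+\sum_i\|\dot a^b_i\|^2\Bigr).
\]
So the $\tau_e$ and the $\bar y_i$ have no zeros or poles on $B$. Hence our point of $Y_\Gamma(\kk(B))$ is constant, a contradiction. The last assertion follows from Proposition~\ref{prop:degree}.
\end{proof}

\section{The Abel--Jacobi section and its integral models.}\label{sec:models}

\subsection{The section.}\label{ssec:AJ}
Let $\CJ\to\oM$ parameterize line bundles of degree zero on every component of the curve, together with trivializations at $q_1,\dots,q_k$. Set $\CG:=\Hom(M,\CJ)$. By (A2), it is a smooth separated group scheme of relative dimension $D$ over $\oM$. It contains $T^k/T$ as the closed subgroup where the line bundles are trivial.

Let $G$ be a weightless stable graph. The curve over $\oM_G$ is glued from curves $C_v$ of genus zero, and a line bundle of multidegree zero is trivial on each of them. Comparing these trivializations at the nodes, and with the given ones at the $q_i$, we get
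\begin{equation}\label{eq:split}
\CG\times_{\oM}\oM_G=\oM_G\times H^1(\widehat G,T).
\end{equation}

Set $X:=\CM_{g,n,\FF}\times O_1\times\dots\times O_k$. This stack is smooth and irreducible of dimension $D$. Define $s\colon X\to\CG$ as follows. To $(C,q,y_1,\dots,y_k)$ and $m\in M$ it assigns the line bundle $\CO_C(-\sum_j\langle u_j,m\rangle q_j)$, trivialized at $q_i$ by the constant function $x^m(y_i)$. This is the unit of $\CJ$ exactly when there is a function with divisor $\sum_j\langle u_j,m\rangle q_j$ and with values $x^m(y_i)$ at the $q_i$. Such a function is unique, hence multiplicative in $m$. The same holds in families. Therefore
\[
\CS=s^{-1}(1),
\]
where $1$ denotes the unit section.

A point $x$ of $X$ over a valued extension of $\FF$ has a tropicalization $\trop(x)\in M_{g,n}^{\trop}\times\prod A_i$. It consists of the tropical curve of $(C,q)$ and the points $\nu(y_i)$.

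\begin{lemma}\label{lem:inT}
If $x\in X(\overline\FF)$, and $s(x)$ extends to a point of $\CG$ over the valuation ring, then $\trop(x)\in\CT$.
\end{lemma}
\begin{proof}
We may assume that everything is defined over $R$. The extended line bundles on the stable model have the form $\CO(-D_m)$, where
\begin{equation}\label{eq:Dm}
D_m=\sum_j\langle u_j,m\rangle q_j+\sum_v\langle h(v),m\rangle C_v
\end{equation}
for some $h(v)\in N$. Since $D_m$ is Cartier at the node $zw=t^{\ell_e}$, the difference of the values of $h$ at the ends of $e$ is divisible by $\ell_e$. The degree of $D_m$ on $C_v$ is the sum of the slopes of $\langle h,m\rangle$ at $v$, so $h$ is balanced. Finally, $x^m(y_i)$ generates $\CO(-D_m)$ along $q_i$, so $h(v(i))=\nu(y_i)$.
\end{proof}

\subsection{The model assigned to a tropical solution.}
Let $\Gamma$ be weightless and integral. Choose $o_i\in O_i(\FF)$ with $\nu(o_i)=a_i$. Let $\bar o_i\in T(\kk)$ be the reduction of $t^{-a_i}o_i$; we call $\bar o=(\bar o_i)$ a \emph{residue} of $O$. Let $\theta\in\TT_\Gamma(\kk)$ be the class of the cochain $e\mapsto1$, $e_i\mapsto\bar o_i$.

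\begin{proposition}\label{prop:model}
There is a Deligne--Mumford stack $\CX_\Gamma$, smooth over $R$, and representable, separated and of finite type over $\oM$, with the following properties.
\begin{enumerate}
\item Its generic fiber is $X$, and its special fiber is $[Y_\Gamma/\Aut\Gamma]$.
\item Let $R'$ be a strictly henselian discrete valuation ring dominating $R$. Let $x$ be a point of $X$ over its fraction field, whose curve has a stable model over $R'$. Then $x$ extends to a point of $\CX_\Gamma(R')$ if and only if $\trop(x)=\Gamma$.
\item The map $s$ extends to $\CX_\Gamma\to\CG$. Under \eqref{eq:split}, the induced map $Y_\Gamma\to\TT_\Gamma$ is $\theta\Phi_\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U\to\oM$ be a chart as in (A1), with graph $G_U$ and parameters $t_e$. Consider the vectors $\lambda\in\ZZ_{\ge0}^{E(G_U)}$ for which $G_U$ with lengths $\lambda$, after contraction of the edges of length zero, is isomorphic to the metric graph of $\Gamma$. For each of them set
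\[
U_\lambda:=\Spec\CO(U)[\tau_e^{\pm1}]_{e\in E(G_U)}\big/(t_e-t^{\lambda_e}\tau_e).
\]
This scheme is smooth over $R$. Its generic fiber is the locus $U^\circ\subseteq U_\FF$ of smooth curves. Glue all the $U_\lambda$ to $U^\circ$ along their generic fibers. The result is separated over $U$, since the valuations of the $t_e$ determine $\lambda$. A map from a flat $R$-scheme to $U$ lifts to $U_\lambda$ exactly when $(t_e)=(t^{\lambda_e})$ for all $e$, and the lift is unique. So the construction does not depend on the parameters, and it descends to a stack over $\oM$. Let $\CX_\Gamma$ be the product of this stack with $\prod T_{L_i,R}$, where we identify $T_{L_i,\FF}$ with $O_i$ by $y_i=o_i\bar y_i$.

Property (2) holds by construction. A point of the special fiber is a stable curve with lengths on its nodes that make its dual graph isomorphic to $\Gamma$, together with points $\bar y_i$ and a non-zero normal vector $\tau_e$ to each branch of the boundary. The normal line to this branch is $(\LL_{e'}\otimes\LL_{e''})^\vee$. Choosing an isomorphism of the dual graph with $\Gamma$ gives a point of $Y_\Gamma$. This proves (1).

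The universal curve over $\CX_\Gamma$ is normal. Define a divisor $D_m$ on it by \eqref{eq:Dm}, using the map $h$ of $\Gamma$. Let $e$ be an edge from $v$ to $v'$. Near the corresponding node the curve is $zw=t^{\ell_e}\tau_e$, where $z$ is a coordinate on $C_v$ and $w$ is a coordinate on $C_{v'}$. There $D_m$ is the divisor of
\begin{equation}\label{eq:gen}
t^{\langle h(v),m\rangle}z^{\langle u_e,m\rangle}
=t^{\langle h(v'),m\rangle}\,\tau_e^{\langle u_e,m\rangle}\,w^{-\langle u_e,m\rangle}.
\end{equation}
So $D_m$ is Cartier. By the balancing condition $\CO(-D_m)$ has multidegree zero, and $x^m(y_i)$ generates it along $q_i$. This extends $s$.

On the special fiber, $t^{\langle h(v),m\rangle}f_v^*x^m$ trivializes $\CO(-D_m)$ on $C_v$. At the node, the trivializations on $C_v$ and on $C_{v'}$ are $x^m(c_{e'})$ and $x^m(c_{e''}\tau_e^{-u_e})$ times the generator \eqref{eq:gen}. At $q_i$, the ratio of $x^m(y_i)$ to the trivialization on $C_{v(i)}$ is $x^m(\bar o_i\bar y_ic_i^{-1})$. Comparison with \eqref{eq:cochain} proves (3).
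\end{proof}

\subsection{The global model.}
Until the end of Section~\ref{sec:int} we assume that $\bigcap L_i=0$. Then $\prod T_{L_i}\to T^k/T$ has finite kernel. So $s$ is a finite morphism to the restriction of $\CG$ to $\CM_{g,n,\FF}$.

Let $\CW$ be the normalization of $\CG$ in $X$. It is integral, normal, and flat over $R$. Since $R$ is excellent, the map $\CW\to\CG$ is finite; we denote it again by $s$. The part of $\CW$ over $\CM_{g,n,\FF}$ is $X$. Every irreducible component of the special fiber $\CW_\kk$ has dimension $D$.

\begin{proposition}\label{prop:decomp}
There is a decomposition $\CW_\kk=\coprod_P\CW_P$ into open and closed substacks, indexed by the connected components of $\CT$, with the following properties.
\begin{enumerate}
\item If a point $x$ of $X$ over a valued extension of $\FF$ specializes to $\CW_P$, then $\trop(x)\in P$.
\item If $P$ is weightless, then the curves over $\CW_P$ have only rational components.
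\item If $P$ is bounded, then every point of $\CW(\overline\FF)$ that specializes to $\CW_P$ lies in $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Cover $\CW_\kk$ by \'etale maps $\Spec\Lambda\to\CW$ such that $\Spec\Lambda/t\Lambda$ is connected and $\Spec\Lambda$ maps to a chart $U$ as in (A1). Let $W$ be the Berkovich spectrum of $\widehat\Lambda[1/t]$, and let $W^\circ\subseteq W$ be the locus $\prod_et_e\ne0$. The points of $W^\circ$ are valued points of $X$. The map $\trop$ is continuous on $W^\circ$, since it is given by the valuations of the functions $t_e$ and $x^m(y_i)$. By Lemma~\ref{lem:inT} it sends rigid points to the closed set $\CT$. By (A4), rigid points are dense in $W^\circ$, and $W^\circ$ is connected. Hence $\trop(W^\circ)$ lies in a single component $P$ of $\CT$.

By (A4), every closed point $w$ of $\CW_\kk$ is the specialization of a point of $X(\overline\FF)$. By Hensel's lemma this point lifts to each of our \'etale neighborhoods of $w$. So all of them give the same $P$. This defines the decomposition, and proves (1) and (2).

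If $P$ is bounded, then the functions $|t_e|$ have a positive lower bound on $W^\circ$. Since $W^\circ$ is dense in $W$, they do not vanish on $W$. Thus $W=W^\circ$, which proves (3).
\end{proof}

\section{The intersection theory.}\label{sec:int}

Let $\CZ:=s^{-1}(1)\subseteq\CW$. It is finite over $\oM$, hence proper over $R$, and $\CZ\cap X=\CS$. Since $R$ is henselian, the decomposition of the special fiber extends to a decomposition $\CZ=\coprod_P\CZ_P$. By Proposition~\ref{prop:decomp}(1), the geometric points of $\CZ_P\cap X$ are exactly the lifts of $P$.

The unit section of $\CG$ is a regular embedding of codimension $D$. Let $1^!$ be its refined Gysin map. Let $I(P)$ be the degree of the part of the zero-cycle class $1^![\CW_\FF]$ that is supported on $\CZ_P$.

\begin{proposition}\label{prop:number}
If $P$ is weightless, then $I(P)=\mult(P)$, after a finite extension of $\FF$.
\end{proposition}
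\begin{proof}
The strictly henselian local ring of $\CW$ at the generic point of an irreducible component $V$ of $\CW_P$ is a discrete valuation ring. It defines a valued point of $X$, with rational tropicalization $\Gamma_V\in P$. Extending $\FF$ replaces $\CW$ by a finite cover, and each component of the new special fiber dominates an old one. So the finite set of curves $\Gamma_V$ does not change. We may therefore assume that they are integral. By Claim~\ref{cl:mult} we may assume the same for all $\Gamma$ with $\mult(\Gamma)\ne0$.

By (A6), $I(P)=\deg1^![\CW_P]$. It suffices to show, for each integral $\Gamma\in P$, that the components $V$ with $\Gamma_V=\Gamma$ contribute $\mult(\Gamma)/|\Aut\Gamma|$ in total.

Since $\CX_\Gamma$ is normal, the map $\CX_\Gamma\to\CG$ factors through a representable separated map $\rho\colon\CX_\Gamma\to\CW$, which is an isomorphism over $X$. Let $V_0\subseteq\CW_\kk$ and $V'\subseteq\CW_\kk\times_{\oM}\oM_G$ be the reduced closures of the images of $Y_\Gamma$. They are irreducible, and $V'\to V_0$ is finite and surjective. By Proposition~\ref{prop:model}(2), every component $V$ with $\Gamma_V=\Gamma$ is contained in $V_0$. By \eqref{eq:split}, $V'$ is finite over $\oM_G\times\TT_\Gamma$. Hence
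\[
\theta\Phi_\Gamma\colon Y_\Gamma\longrightarrow V'\xrightarrow{\ \pi\ }\TT_\Gamma ,
\]
where $\pi$ is \emph{proper}.

If $\dim V_0<D$, then there is no component $V$ with $\Gamma_V=\Gamma$. Also $\Phi_\Gamma$ is not dominant, so $\mult(\Gamma)=0$.

If $\dim V_0=D$, then $\rho$ is quasi-finite at the generic point of the special fiber. By Zariski's main theorem it is an open immersion near this point. So $V_0$ is the unique component with tropicalization $\Gamma$, it has multiplicity one in $\CW_\kk$, and it is birational to $[Y_\Gamma/\Aut\Gamma]$. Let $n_1$ and $n_2$ be the degrees of $Y_\Gamma\to V'$ and $V'\to V_0$. Then $n_1n_2=|\Aut\Gamma|$. Over $\oM_G$ the unit section is the pullback of $1\in\TT_\Gamma$, and Gysin maps commute with proper push-forward. Therefore
\[
\deg1^![V_0]=\frac{\deg1^![V']}{n_2}=\frac{\deg\pi}{n_2}=\frac{\deg\Phi_\Gamma}{n_1n_2}=\frac{\mult(\Gamma)}{|\Aut\Gamma|},
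\]
by Proposition~\ref{prop:degree}.
\end{proof}

\begin{lemma}\label{lem:nonneg}
If $P$ is weightless, then the number of isolated lifts of $P$ is at most $I(P)$. Equality holds if the generic fiber of $\CZ_P$ is finite and contained in $X$.
\end{lemma}
\begin{proof}
Let $E$ be the pullback of $\operatorname{Lie}\CG$ to $\CZ_P$. The normal cone of $\CZ_{P,\FF}$ in $\CW_\FF$ is an effective $D$-cycle in $E_\FF$, and $I(P)$ is its intersection number with the zero section. Near an isolated lift, $\CS$ is cut out by $D$ equations in the smooth stack $X$ of dimension $D$. So this lift contributes its multiplicity. It remains to show that the other components of the cone contribute non-negatively.

Such a component specializes to an effective $D$-cycle in $E_\kk$ with the same intersection number. Let $Q$ be an irreducible component of this cycle. By Proposition~\ref{prop:decomp}(2), $Q$ lies over the image of $\oM_G$ for some weightless graph $G$. Choose a component $Q'$ of $Q\times_{\oM}\oM_G$ that dominates $Q$. By \eqref{eq:split}, $E$ is trivial on the proper scheme $\CZ_{P,\kk}\times_{\oM}\oM_G$. Hence the intersection number of $Q'$ with the zero section is the degree of a proper map $Q'\to\mathbb A^D$, which is non-negative. The same then holds for $Q$.
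\end{proof}

\begin{lemma}\label{lem:nocurves}
Every closed substack of $\CS$ that is proper over $\FF$ is finite.
\end{lemma}
\begin{proof}
Choose $j$ and $m$ with $\langle u_j,m\rangle\ne0$. The leading coefficient of $f^*x^m$ at $q_j$ trivializes $\LL_j^{\otimes\langle u_j,m\rangle}$ on $\CS$. By (A3), a complete curve in $\CS$ has constant image in $\CM_{g,n}$. But $\CS$ is affine over $\CM_{g,n}$.
\end{proof}

\section{Correspondence theorems.}\label{sec:corr}

We keep the data of Section~\ref{sec:trop}, subject only to \eqref{eq:dim}. The characteristics of $\FF$ and $\kk$ are arbitrary.

\begin{theorem}[Correspondence Theorem]\label{thm:main}
Let $O$ be any toric constraint, and let $P$ be a connected component of the space $\CT$ of tropical solutions.
\begin{enumerate}
\item If $P$ is bounded, then it has finitely many lifts, and all of them are isolated solutions. Their number, counted with multiplicities, is
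\[
\mult(P)=\sum_{\Gamma\in P}\frac{\mult(\Gamma)}{|\Aut\Gamma|},
\]
and this number is positive.
\item If $P$ is weightless, then the number of isolated lifts of $P$, counted with multiplicities, is at most $\mult(P)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $L=\bigcap L_i\ne0$, then $L_\RR$ and $T_L$ act by translations on $\CT$ and $\CS$. So there are no bounded components and no isolated solutions, and there is nothing to prove. Assume that $L=0$. Then (2) follows from Proposition~\ref{prop:number} and Lemma~\ref{lem:nonneg}.

Let $P$ be bounded. It is weightless by Claim~\ref{cl:T}. Since $\CZ_P$ is proper over $R$, each point of its generic fiber specializes to $\CW_P$. By Proposition~\ref{prop:decomp}(3) this generic fiber lies in $X$, and by Lemma~\ref{lem:nocurves} it is finite. Lemma~\ref{lem:nonneg} and Proposition~\ref{prop:number} give the formula. Proposition~\ref{prop:positive} gives positivity.
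\end{proof}

A weightless curve $\Gamma$ is \emph{non-superabundant} if the map $\RR^{E(G)}\to H^1(G,N_\RR)$, $\dot\ell\mapsto[(\dot\ell_eu_e)]$, is surjective. For such a curve one can count the lifts whatever its component is.

\begin{theorem}\label{thm:single}
Let $\Gamma$ be an integral weightless tropical solution.
\begin{enumerate}
\item If $\Gamma$ is non-superabundant, then it has $\mult(\Gamma)/|\Aut\Gamma|$ lifts, counted with multiplicities, whenever the residue $\bar o$ lies in a certain dense open subset of $T^k_\kk$.
\item If $\Gamma$ is trivalent and $\det\phi_G\ne0$, then for every $O$ it has $|\det\phi_G|$ lifts, counted with multiplicities. If $p\nmid\det\phi_G$, then all lifts have multiplicity one.
\item If $\operatorname{char}\FF=0$, then the lifts in (2) have multiplicity one for every $p$, provided that $O$ lies in a certain Zariski dense open subset of $\prod T/T_{L_i}$, which does not depend on $\Gamma$.
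\end{enumerate}
\end{theorem}
\begin{proof}
Let $\CS_\Gamma=s^{-1}(1)\subseteq\CX_\Gamma$. By Proposition~\ref{prop:model}, the lifts of $\Gamma$ are the points of the generic fiber of $\CS_\Gamma$ that have a specialization. The special fiber is $[\Phi_\Gamma^{-1}(\theta^{-1})/\Aut\Gamma]$. Suppose that it is finite. Then $t$ and the $D$ local equations of $\CS_\Gamma$ form a system of parameters in a regular local ring. So the complete local rings of $\CS_\Gamma$ along the special fiber are finite and flat over $R$. Hence the number of lifts is the length of $\Phi_\Gamma^{-1}(\theta^{-1})$ divided by $|\Aut\Gamma|$.

(1) The map $\Phi_\Gamma$ is equivariant for the torus $\GG_m^{E(G)}$ that rescales the $\tau_e$. So the largest open subset of $\TT_\Gamma$ over which $\Phi_\Gamma$ is finite and flat of degree $\mult(\Gamma)$ is invariant. It is non-empty by Proposition~\ref{prop:degree}. Since $\Gamma$ is non-superabundant, the images of $\GG_m^{E(G)}$ and $T^k$ generate $\TT_\Gamma$. So this open subset meets the image of $T^k$, and it contains $\theta^{-1}$ for general $\bar o$.

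(2) Here $\Aut\Gamma=1$ by Claim~\ref{cl:mult}. The variety $Y_\Gamma$ is a torsor under $\GG_m^{E(G)}\times\prod T_{L_i}$, and $\Phi_\Gamma$ is equivariant for the isogeny defined by $\phi_G$. All its fibers have length $|\det\phi_G|$. They are reduced if $p\nmid\det\phi_G$.

(3) Repeat the construction of Proposition~\ref{prop:model} over $R[[z]]$, with $t_e=z^{\lambda_e}\tau_e$ and $y_i=(z/t)^{a_i}o_i\bar y_i$. As above, the complete local rings of $s^{-1}(1)$ at its $\kk$-points are finite and flat over $R[[z]]$. At $z=0$ we get a fiber of an isogeny of tori over $R$, which is \'etale over $\FF$. So the discriminants of these rings are non-zero power series, and they have finitely many zeros in $tR$. At $z=\epsilon t$, with $\epsilon\in R^*$, we get the model for the constraint $O^\epsilon=(\epsilon^{a_i}O_i)$. Hence, for all but finitely many $\epsilon$, the lifts of $\Gamma$ satisfying $O^\epsilon$ are reduced.

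Now consider the evaluation map from the stack of all triples $(C,q,f)$ with the given divisors to $\prod T/T_{L_i}$. Let $Q$ be the locus, with its reduced structure, where this map is quasi-finite but ramified. In characteristic zero, $Q$ is \'etale over a dense open subset of the target. Suppose that $O$ lies in this subset, and that $\Gamma$ has a non-reduced lift. By the implicit function theorem, for all $\epsilon$ near $1$ there is a nearby point of $Q$ over $O^\epsilon$. Nearby points have the same tropicalization, which contradicts the previous paragraph.
\end{proof}

\begin{remark}
The cokernel of $\phi_G$ is the group $\CE^2(\Gamma,A)$ of \cite{Ty12}. The hypotheses of \cite[Theorem 6.2]{Ty12} imply that \eqref{eq:dim} holds, that $\Gamma$ is trivalent, and that $\det\phi_G$ is non-zero in $\kk$. So Theorem~\ref{thm:single}(2) recovers the count given there. The points of $\Phi_\Gamma^{-1}(\theta^{-1})$ play the role of the stacky reductions.

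Multiplicities are needed when $\operatorname{char}\FF=p$. Take $g=0$, $r=2$, two point constraints, and three non-zero vectors $u_j$ that generate a sublattice of index $p$. The solutions are the images of lines under a purely inseparable isogeny (compare \cite{Ty13}). For general points there is only one solution, and it has multiplicity $p$.
\end{remark}

We turn to elliptic curves with fixed $j$-invariant. Let $g=1$, and replace \eqref{eq:dim} by $\sum\codim A_i=n-1$. Fix $J\in\FF$ with $\nu(J)<0$. We require that solutions satisfy $j(C)=J$, and that tropical solutions have a cycle of length $-\nu(J)$. Define $\mult(\Gamma)$ as before, after adding to $\phi_{G'}$ the component $\sum\dot\ell_e\in\ZZ$, where the sum is over the cycle of $G'$.

\begin{theorem}\label{thm:j}
Theorems~\ref{thm:main} and~\ref{thm:single} hold for curves with fixed $j$-invariant, with $J$ regarded as a part of the constraint. In this case every component of $\CT$ is weightless.
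\end{theorem}
\begin{proof}
A curve of genus one with a cycle is weightless. Replace $X$ by its open part $j\ne0$, the group $\CG$ by $\CG\times\GG_m$, the map $s$ by $(s,J/j)$, and $D$ by $rk+1$. The new section has the required zeros. If $\bigcap L_i=0$, it is still finite over the locus of smooth curves.

The polar divisor of $j$ on $\oM_{1,n}$ is the divisor of curves with a non-separating node. Thus, near a curve whose dual graph has a cycle, $1/j$ is a unit times the product of the $t_e$ over the cycle. It follows that $J/j$ has valuation zero exactly when there is a cycle of length $-\nu(J)$. This gives Lemma~\ref{lem:inT}.

It also follows that $J/j$ is a unit on $\CX_\Gamma$. Its restriction to $Y_\Gamma$ is the reduction of $t^{-\nu(J)}J$ times a function that does not depend on $J$. We add the first factor to $\bar o$ and to $\theta$, and the second to $\Phi_\Gamma$. Apply the same local formula at the center in $\oM_G$ of a valued point of $Y_\Gamma$. It shows that the valuation of this function is $\sum\dot\ell_e$ over the cycle of $G'$. So Proposition~\ref{prop:model} and Lemma~\ref{lem:tropPhi} remain true.

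Two further changes are needed. In Claim~\ref{cl:mult}(2), a non-trivial automorphism forces the cycle to be a loop, or a pair of edges with equal slopes. If the cycle is contracted, then $\phi_G$ does not have full rank. Otherwise we slide its two vertices together. In the proof of Theorem~\ref{thm:single}(3), we replace $J$ by $(z/t)^{\nu(J)}J$. All other arguments are unchanged.
\end{proof}

\subsection{Examples.}
Let $\Gamma_0\subset\RR^2$ be the tropical curve of genus two with vertices
\[
\alpha^\pm=(0,\pm3),\qquad\beta^\pm=(4,\pm3),\qquad\gamma^\pm=(5,\pm4).
\]
Its edges are $\alpha^+\alpha^-$, $\beta^+\beta^-$, $\gamma^+\gamma^-$, $\alpha^\pm\beta^\pm$ and $\beta^\pm\gamma^\pm$, all with primitive slopes. It has legs of slopes $(-1,\pm1)$ at $\alpha^\pm$ and $(1,\pm2)$ at $\gamma^\pm$. Mark five points: one on each of the edges $\alpha^+\alpha^-$ and $\gamma^+\gamma^-$, and one on each of the legs at $\alpha^+$, $\alpha^-$, $\gamma^+$. Impose point constraints at them. They determine the vertices $\alpha^\pm,\gamma^+,\beta^+,\beta^-,\gamma^-$ one after another, by unimodular equations. So $\mult(\Gamma_0)=1$, and $\Gamma_0$ has a unique lift $C$, of multiplicity one. Let $q^\pm\in C$ correspond to the legs at $\alpha^\pm$.

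Now pass to $N=\ZZ^3$. Give the four legs the slopes $(-1,\pm1,\pm c)$ and $(1,\pm2,0)$, and add two legs $p^\pm$ of slopes $(0,0,\mp d)$. Replace the point on $\gamma^+\gamma^-$ by a point of height zero, and the other four points by vertical lines. Then \eqref{eq:dim} holds. Let $\CT_0\subseteq\CT$ consist of the curves that project to $\Gamma_0$ when $p^\pm$ are forgotten. Since $\Gamma_0$ is isolated, $\CT_0$ is a union of weightless components. Its lifts are the pairs of distinct unmarked points $p^\pm\in C$ with
\[
d(p^+-p^-)\sim c(q^+-q^-).
\]
Recall that the difference map $C\times C\to\Jac(C)$ contracts the diagonal to $0$, and is finite and flat of degree two over the complement of $0$.

Consider a trivalent graph $G'$ obtained by attaching $p^\pm$ to the three paths from $\beta^+$ to $\beta^-$. The map $\phi_{G'}$ is block triangular. Apart from unimodular blocks, it has one $2\times2$ block, which records how two basic cycles pass through the attachment points. So $|\det\phi_{G'}|=d^2$ if $p^\pm$ lie on different paths, and $\det\phi_{G'}=0$ otherwise.

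\begin{example}[A bounded superabundant component]\label{ex:bounded}
Take $c=2$ and $d=1$. Attach $p^\pm$ at $(x^\pm,\pm3,0)$, where $x^++x^-=6$ and $2\le x^+\le4$. Let the height be zero to the right of these two points, and $\pm x^\pm$ at $\alpha^\pm$. This gives a segment $P\subseteq\CT_0$. Its curves are superabundant, since the cycle $\beta^+\gamma^+\gamma^-\beta^-$ lies in a plane.

At an interior point of $P$ the curve is trivalent, and $\ker\phi_G$ has rank one. At an endpoint, one of $\beta^\pm$ has valency four. One resolution leads back into $P$, and the other two have determinant $\pm1$. Hence $P$ is a connected component. Each of these two resolutions contributes for exactly one of $\zeta$ and $-\zeta$, so each endpoint has multiplicity one. Thus $P$ has two lifts over every field, in agreement with the degree of the difference map. The same picture holds after a small perturbation of the constraints.

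The endpoints themselves have no lifts. Indeed, at the vertex of valency four the third coordinate of $f_v$ has degree one, so it takes different values at the two half-edges of the planar cycle. At the other vertices of this cycle it is constant. Hence $\Phi_\Gamma^{-1}(\theta^{-1})$ is empty. Both lifts therefore tropicalize to curves of multiplicity zero, and \eqref{eq:intro} does not hold curve by curve.
\end{example}

\begin{example}[Unbounded components]\label{ex:unbounded}
Take $c=0$ and $d=1$. Then $\CT_0$ has no lifts, for any $O$. But the curve of height zero with both $p^\pm$ attached at $\beta^+$ has positive multiplicity. So the inequality in Theorem~\ref{thm:main}(2) can be strict for all constraints.

Now take $c=0$ and $d=2$. Then $p^\pm$ must be Weierstrass points. The first coordinate has degree two on $C$, with simple zeros and poles at the four ends, so the ends are not Weierstrass points. For general $O$, neither are the five other marked points. Hence $\CT_0$ has $2(16-l)$ lifts, where $l$ is the length of $\Jac(C)[2]$ at the origin. This number is $30$ if $\operatorname{char}\FF\ne2$, and at most $24$ if $\operatorname{char}\FF=2$. The space $\CT$ is the same in both cases. Therefore no numbers attached to the components of $\CT$ can count their lifts over all fields.
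\end{example}

\section{Appendix}

We state here the known results used above.

\medskip\noindent\textbf{(A1) Charts} \cite{DM,Kn}. The stack $\oM_{g,n}$ is smooth and proper over $\ZZ$, and its boundary is a relative normal crossings divisor. It is covered by affine \'etale charts $U$ equipped with a stable graph $G_U$ and functions $t_e$, $e\in E(G_U)$, which are part of a system of \'etale coordinates. The node $e$ has \'etale local equation $zw=t_e$. The dual graph of a fiber is obtained from $G_U$ by contracting the edges with $t_e\ne0$. The normal line to the branch $t_e=0$ is $(\LL_{e'}\otimes\LL_{e''})^\vee$. The gluing maps $\oM_G\to\oM_{g,n}$ are finite.

\medskip\noindent\textbf{(A2) Jacobians} \cite[9.4, Theorem 1]{BLR}. For a family of stable curves, the line bundles of multidegree zero are parameterized by a smooth separated semi-abelian scheme. Adding trivializations at $k\ge1$ marked points gives an extension of this scheme by $\GG_m^k/\GG_m$.

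\medskip\noindent\textbf{(A3) Cotangent lines} \cite[Theorem 0.4]{Ke}. Over any field, $\LL_j$ is nef and big on $\oM_{g,n}$, and its exceptional locus lies in the boundary. So it has positive degree on every complete irreducible curve that meets $\CM_{g,n}$. The theorem is stated in \cite{Ke} for the twisted dualizing sheaf of the universal curve over $\oM_{g,n-1}$, which is the line bundle $\LL_n$ on $\oM_{g,n}$.

\medskip\noindent\textbf{(A4) Affinoid spaces} \cite[Sections 2.1, 2.4, 3.3]{Ber}. Let $\Lambda$ be a normal flat $R$-algebra of finite type with $\Spec\Lambda/t\Lambda$ connected, and let $F\in\Lambda$ be a non-zero-divisor. The $t$-adic completion $\widehat\Lambda$ is normal by excellence, so it contains all idempotents of $\widehat\Lambda[1/t]$. Hence the Berkovich spectrum $W$ of $\widehat\Lambda[1/t]$ is normal and connected. The open set $\{F\ne0\}$ is dense in $W$, and it is connected by the Riemann extension theorem. Rigid points are dense in $W$. The points reducing to a given closed point of $\Spec\Lambda/t\Lambda$ form a non-empty open set, which therefore contains a rigid point with $F\ne0$.

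\medskip\noindent\textbf{(A5) Stability} \cite[Theorem 1.1]{Ku}. Give $\kk(x_1,\dots,x_D)$ a monomial valuation whose values on the $x_i$ are linearly independent over $\QQ$. Then the degree of any finite extension, separable or not, equals $\sum ef$. The sum is over all extensions of the valuation, $e$ is the ramification index, and $f$ is the residue degree.

\medskip\noindent\textbf{(A6) Specialization} \cite[Chapter 6 and Section 20.3]{Fu}. Refined Gysin maps commute with proper push-forward, and with specialization from the generic to the special fiber over $R$. The specialization of the generic fiber of a flat scheme is its special fiber. For proper schemes, specialization preserves the degrees of zero-cycles. We use these facts with rational coefficients for Deligne--Mumford quotient stacks; see \cite{Vi,EG}.

\begin{thebibliography}{ACGS}
\bibitem[ACP]{ACP} D. Abramovich, L. Caporaso, S. Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
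\bibitem[ACGS]{ACGS} D. Abramovich, Q. Chen, M. Gross, B. Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020).
\bibitem[Ber]{Ber} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[CK]{CK} A. Cela, S. Koyama, \emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.
\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).
\bibitem[EG]{EG} D. Edidin, W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[GKM]{GKM} A. Gathmann, M. Kerber, H. Markwig, \emph{Tropical fans and the moduli spaces of tropical curves}, Compos. Math. 145 (2009).
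\bibitem[Gr]{Gr} A. Gross, \emph{Correspondence theorems via tropicalizations of moduli spaces}, arXiv:1406.1999.
\bibitem[Ho]{Ho} D. Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, arXiv:1707.02261.
\bibitem[Ke]{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).
\bibitem[Kn]{Kn} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983).
\bibitem[Ku]{Ku} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem[LR]{LR} Y. Len, D. Ranganathan, \emph{Enumerative geometry of elliptic curves on toric surfaces}, arXiv:1510.08556.
\bibitem[Lo]{Lo} E. Looijenga, \emph{On the tautological ring of $\CM_g$}, Invent. Math. 121 (1995).
\bibitem[MR]{MR} T. Mandel, H. Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, arXiv:1612.02402.
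\bibitem[MW]{MW} S. Marcus, J. Wise, \emph{Logarithmic compactification of the Abel--Jacobi section}, arXiv:1708.04471.
\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. 18 (2005).
\bibitem[Ni]{Ni} T. Nishinou, \emph{Correspondence theorems for tropical curves I}, arXiv:0912.5090.
\bibitem[NS]{NS} T. Nishinou, B. Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006).
\bibitem[OR]{OR} B. Osserman, J. Rabinoff, \emph{Lifting non-proper tropical intersections}, arXiv:1109.5733.
\bibitem[RSW]{RSW} D. Ranganathan, K. Santos-Parker, J. Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, II}, Algebra Number Theory 13 (2019).
\bibitem[RU]{RU} D. Ranganathan, A. Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, arXiv:2212.11171.
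\bibitem[Sp]{Sp} D. Speyer, \emph{Parameterizing tropical curves I: curves of genus zero and one}, Algebra Number Theory 8 (2014).
\bibitem[ST]{ST} B. Sturmfels, J. Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008).
\bibitem[Ty12]{Ty12} I. Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. 353 (2012); arXiv:1001.1554.
\bibitem[Ty13]{Ty13} I. Tyomkin, \emph{On Zariski's theorem in positive characteristic}, arXiv:1103.3180.
\bibitem[Ty17]{Ty17} I. Tyomkin, \emph{Enumeration of rational curves with cross-ratio constraints}, arXiv:1509.07453.
\bibitem[Vi]{Vi} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989).
\end{thebibliography}

\end{document}
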